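\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf\Large Positive eigenvalues and cliques in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Ning and Wu proved that $\la_1^2+\la_2^2\le m$ for triangle-free graphs of order at least $3$ with $m$ edges. The general Bollob\'as--Nikiforov inequality, $\la_1^2+\la_2^2\le\frac{r-1}{r}\cdot 2m$ for non-complete $K_{r+1}$-free graphs, was recently established by Coutinho, Liu, Spier, Tang and Zhang. We show that, for $r=2$ and for all sufficiently large $r$, the same bound accommodates every positive eigenvalue:
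\[
\la_1^2+\Big(\sum_{i\ge2,\ \la_i>0}\la_i^{12/5}\Big)^{5/6}\le\frac{r-1}{r}\cdot 2m .
\]
There is no condition on the order or size of the graph, and we determine the extremal graphs. For large $r$ we also prove linear stability: the gap between the two sides is at least an absolute constant times a combinatorial measure of the distance from a union of two Tur\'an graphs. The remaining finitely many values of $r$ are left open.
\end{abstract}

\section{Introduction}
A basic question of spectral extremal graph theory is how far a forbidden clique limits the large eigenvalues of a graph. Let $G$ be a graph with $m$ edges and adjacency matrix $A=A(G)$, and let $\la_1\ge\la_2\ge\cdots$ be the eigenvalues of $A$. For an integer $r\ge2$ we write $\rho=\frac{r-1}{r}$.

Nosal \cite{Nosal} showed that $\la_1^2\le m$ when $G$ has no triangle. Using the Motzkin--Straus theorem \cite{MS}, Nikiforov \cite{N02} extended this to $\la_1^2\le2\rho m$ for $K_{r+1}$-free graphs. Bollob\'as and Nikiforov \cite{BN} conjectured that $\la_2^2$ can be added to the left side. The first case was settled by Lin, Ning and Wu.

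\begin{theorem}[\cite{LNW}]\label{Thm-LNW}
Every triangle-free graph of order at least $3$ satisfies $\la_1^2+\la_2^2\le m$. If $m>0$, equality holds exactly when $G$, apart from isolated vertices, is a blow-up of $P_2$, $2P_2$, $P_4$ or $P_5$.
\end{theorem}

After further work by Zhang \cite{Zhang}, Kumar and Pragada \cite{KP}, and Coutinho, Spier and Zhang \cite{CSZ}, the conjecture was proved in 2026 by Coutinho, Liu, Spier, Tang and Zhang.

\begin{theorem}[\cite{CLSTZ}]\label{Thm-BN}
Every non-complete $K_{r+1}$-free graph satisfies $\la_1^2+\la_2^2\le2\rho m$.
\end{theorem}

Shaik \cite{Shaik} obtained an edge-localized version, and Zhang and Yuan \cite{ZY} found all cases of equality. These three results rest on a property of Gram matrices of planar vectors, and so concern two eigenvalues. Elphick, Linz and Wocjan \cite{ELW} proposed bringing further eigenvalues into the bound. For bounds in terms of the order $n$, this was achieved by Liu, Tang and Zhang \cite{LTZ}, who proved $\sum_{\la_i>0}\la_i^2\le\rho^2n^2$.

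In this paper we replace $\la_2$ in Theorems \ref{Thm-LNW} and \ref{Thm-BN} by
\[
\mu=\mu(G):=\Big(\sum_{i\ge2,\ \la_i>0}\la_i^{12/5}\Big)^{5/12}.
\]
Clearly $\mu\ge\la_2$, and the inequality is strict whenever $\la_3>0$.

Our main result also has a remainder term. Let $G$ be $K_{r+1}$-free. For $U\subseteq V(G)$, let $e(U)$ be the number of edges inside $U$, and put $q(U)=\rho|U|^2-2e(U)$. By Tur\'an's theorem $q(U)\ge0$, with equality only if $U$ is empty or induces a complete $r$-partite graph with equal parts. Take sets $U_1,U_2$ with $|U_1|\ge|U_2|$; they may overlap or be empty. Let $S=U_1\cap U_2$, and let $b$ be the number of edges lying inside neither set. Define
\[
\delta(U_1,U_2)=q(U_1)+q(U_2)+2b+2e(S)+\frac{|U_2|}{|U_1|}|S|^2,
\]
where the last term is $0$ if $U_1=\emptyset$. Let $\delta(G)$ be the minimum of $\delta(U_1,U_2)$ over all such pairs.

\begin{theorem}\label{Thm-main}
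There are absolute constants $r_0$ and $c>0$ such that, for $r\ge r_0$, every $K_{r+1}$-free graph $G$ with $m$ edges satisfies
\[
\la_1^2+\mu^2+c\,\delta(G)\le\frac{r-1}{r}\cdot2m .
\]
In particular $\la_1^2+\mu^2\le2\rho m$. Equality holds here if and only if $G$, apart from isolated vertices, is a disjoint union of at most two regular complete $r$-partite graphs.
\end{theorem}

The proof does not use Theorem \ref{Thm-BN}. For triangle-free graphs the same exponent works, by a short extension of the trace argument of \cite{LNW}.

\begin{theorem}\label{Thm-triangle}
Every triangle-free graph of order at least $3$ satisfies $\la_1^2+\mu^2\le m$. The extremal graphs are those of Theorem \ref{Thm-LNW}.
\end{theorem}

We record two consequences for sums of squares.

\begin{cor}\label{Cor}
Let $G$ be a $K_{r+1}$-free graph with $\la_k\ge0$, where $k\ge2$.

\noindent{\rm(I)} If $r=2$ or $r\ge r_0$, then $\la_1^2+(k-1)^{-1/6}(\la_2^2+\cdots+\la_k^2)\le2\rho m$.

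\noindent{\rm(II)} If $r\ge r_0$, then $\la_1^2+\la_2^2+\frac c6(\la_3^2+\cdots+\la_k^2)\le2\rho m$.
\end{cor}

\section{The inequality for triangle-free graphs}
We first fix notation. Throughout, $p=12/5$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\langle X,Y\rangle=\tr(X^TY)$. We write $X\preceq Y$ if $Y-X$ is positive semidefinite. Put $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$; for vectors and matrices these operations act \emph{entrywise}. Sums over $u,v$ run over all ordered pairs, including $u=v$.

For a real symmetric matrix $M$, let $s^+(M)$ and $s^-(M)$ be the sums of the squares of its positive and of its negative eigenvalues, and let
\[
\varphi(M)=\Big(\sum_i\la_i(M)_+^{\,p}\Big)^{2/p}.
\]

\begin{lemma}\label{Le-norm}
Let $y,z$ be vectors with $0\le y_i\le z_i$ for all $i$. Then

\noindent{\rm(a)} $\|y\|_p^2\le\|y\|_2\|y\|_3$;

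\noindent{\rm(b)} $\|y\|_p^2\le\frac56\|y\|_2^2+\frac16\|y\|_\infty^2$;

\noindent{\rm(c)} $\|z\|_p^2-\|y\|_p^2\le\|z\|_2^2-\|y\|_2^2$.
\end{lemma}
\begin{proof}
Part (a) is H\"older's inequality, since $\frac2p=\frac12+\frac13$. For (b), apply the weighted AM--GM inequality to $\|y\|_p^2\le\|y\|_2^{5/3}\|y\|_\infty^{1/3}$. For (c), apply Minkowski's inequality in $\ell_{p/2}$ to $(y_i^2)$ and $(z_i^2-y_i^2)$, and bound the norm of the second vector by its $\ell_1$-norm.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm-triangle}.}
Assume $m>0$, and let $y=((\la_i)_+)_{i\ge2}$. For each negative eigenvalue $\la_j$ put $t_j=|\la_j|^3/\la_1^3\in(0,1]$. Since $\tr A^3=0$, we have $\sum t_j=1+a$, where $a=\|y\|_3^3/\la_1^3$.

If two of the $t_j$ lie in $(0,1)$, move them apart, keeping their sum, until one reaches $0$ or $1$. By concavity this does not increase $\sum t_j^{2/3}$. When no such pair remains, some $t_j$ equals $1$ and the others have sum $a$. Subadditivity of $t^{2/3}$ therefore gives $\sum t_j^{2/3}\ge1+a^{2/3}$, that is, $s^-(A)\ge\la_1^2+\|y\|_3^2$. By Lemma \ref{Le-norm}(a),
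\[
2m=\la_1^2+\|y\|_2^2+s^-(A)\ge2\la_1^2+\|y\|_2^2+\|y\|_3^2\ge2\la_1^2+2\mu^2 .
\]
As $G$ is not complete, $\la_2\ge0$. Equality forces $\|y\|_2=\|y\|_3$, so $y$ has at most one nonzero entry and $\la_1^2+\la_2^2=m$. The converse follows from $\mu\ge\la_2$. \hfill$\Box$

\section{Tur\'an's theorem and negative eigenvalues}
In this section $F$ is a $K_{r+1}$-free graph on $n\ge1$ vertices, and $r\ge2$ is arbitrary. Let $J$ be the all-ones matrix and $\one$ the all-ones vector. Put
\[
H=J-A(F),\qquad Q=H-\tfrac1rJ,\qquad q=\one^TQ\one=q(V(F)).
\]
The Motzkin--Straus theorem \cite{MS} says that
\begin{equation}\label{eq-MS}
x^TQx\ge0\quad\text{for every nonnegative vector }x.
\end{equation}
Our aim is to bound the negative eigenvalues of $H$ in terms of $q$.

The first lemma combines the minimization of Motzkin and Straus with the count behind Fajtlowicz's bound on the independence number \cite{Faj}. The use of a random maximum clique is borrowed from the proof of the fractional version of Reed's conjecture \cite{MR}.

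\begin{lemma}\label{Le-psd}
If $W\succeq0$, then $-\langle H,W\rangle\le2q+\sum_{u,v}(1+W_{uv})_-$.
\end{lemma}
\begin{proof}
Put $K_{uv}=H_{uv}\big(1+(1+W_{uv})_+\big)$. Let $x$ minimize $x^TKx$ over nonnegative vectors with sum $1$. Denote the minimum by $\theta$ and the support of $x$ by $T$. Then $(Kx)_v=\theta$ for all $v\in T$.

Let $k\le r$ be the clique number of $F[T]$, and let $I$ be a $k$-clique of $F[T]$. For a $(k-1)$-clique $L$, let $C(L)$ be the set of its common neighbors in $T$. By maximality, each $u\in T$ has $H_{iu}=1$ for at least one $i\in I$. If $i$ is the only such vertex, then $u\in C(I-i)$, and conversely; in this case $K_{iu}\ge2+W_{iu}$. If there are at least two, then $\sum_{i\in I}K_{iu}\ge2$. Hence
\[
k\theta=\sum_{i\in I}(Kx)_i\ge2+\sum_{i\in I}\ \sum_{u\in C(I-i)}W_{iu}x_u .
\]
Choose $I$ with probability proportional to $\prod_{i\in I}x_i$. The expectation of the double sum is a positive multiple of
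\[
\sum_L\Big(\prod_{j\in L}x_j\Big)\sum_{i,u\in C(L)}x_iW_{iu}x_u\ge0,
\]
where $L$ runs over the $(k-1)$-cliques of $F[T]$. So $\theta\ge2/r$, and
\[
\frac{2n^2}{r}\le\one^TK\one\le2\cdot\one^TH\one+\langle H,W\rangle+\sum_{u,v}(1+W_{uv})_- .\qedhere
\]
\end{proof}

\begin{lemma}\label{Le-N}
There is a symmetric, entrywise nonnegative matrix $N$ such that $N\preceq H$ and $\|N\|^2\le2q$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{Le-psd} to $tW$, use $(1+a)_-\le a_-^2/4$, and optimize over $t>0$. This gives
\begin{equation}\label{eq-dual}
\langle H,W\rangle\ge-\sqrt{2q}\,\|W_-\|\qquad\text{for all }W\succeq0.
\end{equation}
Let $\mathcal C$ be the set of sums $N+P$, where $P\succeq0$ and $N$ is symmetric and nonnegative with $\|N\|^2\le2q$. It is closed and convex. If $H\notin\mathcal C$, then some symmetric $W$ satisfies $\langle H,W\rangle<\inf_{Y\in\mathcal C}\langle Y,W\rangle$. Finiteness of the infimum forces $W\succeq0$. The infimum is then $-\sqrt{2q}\|W_-\|$, contrary to (\ref{eq-dual}).
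\end{proof}

The next lemma is a first-power analogue of the planar Gram matrix theorem of \cite{CLSTZ}, which concerns squared inner products.

\begin{lemma}\label{Le-plane}
Let $X$ be the Gram matrix of vectors $z_u$, $u\in V(F)$, lying in a closed half-plane bounded by a line through the origin. Then $\langle Q,X\rangle\ge-2\sum_{u,v}(X_{uv})_-$.
\end{lemma}
\begin{proof}
We use induction on $n$, and may assume that no $z_u$ is zero. Let $z_1$ be first in angular order. Choose orthonormal coordinates $z_u=(x_u,y_u)$ with $x_1>0$, $y_1=0$ and $y\ge0$. Write $x=e+a-b$, where $e$ has the single nonzero entry $x_1$ in position $1$, $a=x_+-e$ and $b=x_-$. If $b=0$, as happens when $n=1$, then (\ref{eq-MS}) applies to both terms of $X=xx^T+yy^T$.

Otherwise let $\beta=\one^Tb>0$. Choose $t,\tau>0$ with $t^2+\tau^2=1$ and $t^2/\tau^2=\beta/x_1$, and put
\[
x'=ta-b/t,\qquad f=\tau a+e/\tau,\qquad g=(t/\tau)e+(\tau/t)b .
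\]
Expanding gives $X=X'+ff^T-gg^T$, where $X'=x'x'^T+yy^T$.

The first row and column of $X'$ vanish, and the rest is the Gram matrix of vectors in the upper half-plane. For $u,v\ne1$ we have $(X'_{uv})_-=(X_{uv})_-$, because the two entries agree if $x_ux_v<0$ and are both nonnegative otherwise. Next, $f^TQf\ge0$ by (\ref{eq-MS}). Since $g\ge0$ and the entries of $Q$ are at most $1$, we have $g^TQg\le(\one^Tg)^2=4x_1\beta$. The entries of $X_-$ in the first row and column have sum $2x_1\beta$, so the induction hypothesis for $F-1$ completes the proof.
\end{proof}

\begin{theorem}\label{Thm-H}
We have $\varphi(-H)\le0.999\,q$.
\end{theorem}
\begin{proof}
Let $\nu=(\nu_1\ge\nu_2\ge\cdots)$ list the absolute values of the negative eigenvalues of $H$; we may assume there is one. Take $N$ from Lemma \ref{Le-N}. Let $a$ list the positive eigenvalues of $N$, and $b$ the absolute values of its negative eigenvalues. Since $\tr N^3\ge0$, we have $\|b\|_3\le\|a\|_3\le\|a\|_2$. Since $N\preceq H$, the list $b$ dominates $\nu$. Thus
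\begin{equation}\label{eq-23}
\|\nu\|_2^2+\|\nu\|_3^2\le\|b\|_2^2+\|a\|_2^2\le2q .
\end{equation}

Next let $w$ be a unit vector with $Hw=-\nu_1w$, and put $x_{uv}=2\nu_1(w_uw_v)_-$. Then $\sum_{u,v}x_{uv}^2=8\nu_1^2\|w_+\|^2\|w_-\|^2\le2\nu_1^2$. Apply Lemma \ref{Le-psd} to $W=8\nu_1ww^T$, and Lemma \ref{Le-plane} to $z_u=(1,\sqrt{2\nu_1}\,w_u)$. As $Q\preceq H$, we obtain
\[
8\nu_1^2\le2q+\sum_{u,v}(4x_{uv}-1)_+,\qquad 2\nu_1^2\le q+2\sum_{u,v}(x_{uv}-1)_+ .
\]
Add four times the second inequality to the first. Because $(2x-1)^2\ge0$ and $(2x-3)^2\ge0$, we have $(4x-1)_++8(x-1)_+\le4x^2$. Hence $16\nu_1^2\le6q+8\nu_1^2$, that is, $\nu_1^2\le\frac34q$.

Write $\|\nu\|_2^2=\alpha q$ and $\|\nu\|_3^2=\beta q$. Then $\alpha+\beta\le2$ by (\ref{eq-23}), and $\beta^3\le\frac34\alpha^2$ because $\|\nu\|_3^3\le\nu_1\|\nu\|_2^2$. Since $0.95^3>\frac34\cdot1.05^2$, this forces $\beta<0.95$. Lemma \ref{Le-norm}(a) now gives
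\[
\varphi(-H)\le q\sqrt{\beta(2-\beta)}\le q\sqrt{0.9975}\le0.999\,q.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{Thm-main} and Corollary \ref{Cor}}
We need two auxiliary statements, which are proved in the Appendix.

\begin{prop}\label{Prop-block}
Let $M=X+R$, where $X,R$ are symmetric and $X=\Pi X\Pi$ for an orthogonal projection $\Pi$ of rank $j$. Suppose that $R\preceq tI$ with $0\le t<\la_j(M)$, and put $\kappa=\la_j(M)/(\la_j(M)-t)$. Then
\[
\sum_{i=1}^j\la_i(M)^2\le\|X\|^2+2\langle X,R\rangle+2\kappa\|R\Pi\|^2 .
\]
\end{prop}

For a vertex set $U$, let $\one_U$ be its indicator vector and let $J_U=\one_U\one_U^T$.

\begin{prop}\label{Prop-cliques}
Consider a sequence of nonzero adjacency matrices $A$ and matrices $X\succeq0$ of rank at most $2$ with $\|A-X\|=o(\|A\|)$. Along a subsequence there are disjoint vertex sets $V_1,V_2$ such that $\|A-J_{V_1}-J_{V_2}\|=o(\|A\|)$. If the matrices $X$ have rank $1$, we can take $V_2=\emptyset$.
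\end{prop}

Given sets $U_1,U_2$ in a $K_{r+1}$-free graph $G$, write $n_i=|U_i|$, $q_i=q(U_i)$, $\one_i=\one_{U_i}$ and $J_i=J_{U_i}$. Let $H_i,Q_i,N_i$ be the matrices of Section 3 for $G[U_i]$. Let $A_S$ be the adjacency matrix of $G[S]$, where $S=U_1\cap U_2$, and let $B$ be that of the edges lying inside neither $U_1$ nor $U_2$. All these matrices are extended by zeros to $V(G)$. Put $s=|S|$, $\sigma=\|A_S\|^2$, $\beta=\|B\|^2$ and $\gamma=n_2/n_1$ (with $\gamma=0$ if $n_1=0$). Then
\[
\delta(U_1,U_2)=q_1+q_2+\beta+\sigma+\gamma s^2
\]
and
\begin{equation}\label{eq-A}
A=J_1+J_2-H_1-H_2-A_S+B=\rho(J_1+J_2)-Q_1-Q_2-A_S+B .
\end{equation}

\begin{lemma}\label{Le-tail}
Every $K_{r+1}$-free graph satisfies $\sum_{i\ge3}(\la_i)_+^2\le6\delta(G)$.
\end{lemma}
\begin{proof}
Take any $U_1,U_2$ and let $D=B-N_1-N_2-A_S$. By (\ref{eq-A}), $A\preceq J_1+J_2+D$, so Weyl's inequality gives $\la_{i+2}\le\la_i(D)$. Moreover,
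\[
\|D\|^2\le\big(\sqrt\beta+\sqrt{2q_1}+\sqrt{2q_2}+\sqrt\sigma\big)^2\le6\delta(U_1,U_2).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm-main}.}
The statement on equality follows from the main inequality. Indeed, $\delta(G)=0$ exactly for the graphs listed, and these attain equality.

Suppose that the main inequality is false. Then for every $k$ there are $r\ge k$ and a $K_{r+1}$-free graph $G$ with
\begin{equation}\label{eq-counter}
\Delta:=2\rho m-\la_1^2-\mu^2<\delta(G)/k .
\end{equation}
In particular $m>0$. All asymptotic notation refers to $k\to\infty$, so $\rho=1-o(1)$, and we pass to subsequences freely. Fix $\eta=10^{-4}$, and let $y=((\la_i)_+)_{i\ge2}$.

Call a nonempty set $U$, depending on $k$, a \emph{cluster} if it has the following three properties: $q(U)=o(|U|^2)$; each vertex of $U$ has at least $(1-2\eta)|U|$ neighbors in $U$; and each other vertex has at most $(1-\eta/2)|U|$ neighbors in $U$.

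Suppose that $2e(V_0)=(1-o(1))|V_0|^2$ and that $o(|V_0|^2)$ edges leave $V_0$. The set of all vertices with at least $(1-\eta)|V_0|$ neighbors in $V_0$ differs from $V_0$ in $o(|V_0|)$ vertices. It is therefore a cluster, which we call the cluster of $V_0$.

\begin{claim}\label{Cl-h}
If $U_i$ is a cluster, then $\|H_i\|$, $\|Q_i\|$ and $\|N_i\|$ are $o(n_i)$, and $h_i:=Q_i\one_i$ satisfies $\|h_i\|^2\le2\eta n_iq_i$.
\end{claim}
\begin{proof}
The first assertion follows from $\|H_i\|^2=q_i+n_i^2/r$ and $\|N_i\|^2\le2q_i$. Put $d=2\eta n_i$. The row sums of $H_i$ are at most $d$, so $Q_i\preceq H_i\preceq dI$ and $\one_i-h_i/d\ge0$. Applying (\ref{eq-MS}) to this vector gives $0\le q_i-2\|h_i\|^2/d+\|h_i\|^2/d$.
\end{proof}

\begin{claim}\label{Cl-first}
There is a cluster $U_1$ with $\la_1=(1+o(1))n_1$ and $m=O(n_1^2)$.
\end{claim}
\begin{proof}
Since $\delta(G)\le\delta(\emptyset,\emptyset)=2m$, Lemma \ref{Le-norm}(b) and (\ref{eq-counter}) give
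\[
s^-(A)+\tfrac16\big(\|y\|_2^2-\|y\|_\infty^2\big)\le s^-(A)+\|y\|_2^2-\mu^2=\Delta+2m/r=o(m).
\]
Hence $A$ is within $o(\|A\|)$ of a positive semidefinite matrix of rank at most $2$. Take $V_1,V_2$ from Proposition \ref{Prop-cliques}, with $|V_1|\ge|V_2|$. Then $\|A\|=O(|V_1|)$ and $\la_1=(1+o(1))|V_1|$. Let $U_1$ be the cluster of $V_1$.
\end{proof}

Let $B_0$ be the adjacency matrix of the edges not inside $U_1$, so that
\[
A=J_1-H_1+B_0=\rho J_1-Q_1+B_0 .
\]
Put $\beta_0=\|B_0\|^2$, $\Pi_1=J_1/n_1$ and $E=(I-\Pi_1)B_0(I-\Pi_1)$. The matrix $E$ vanishes on $U_1\times U_1$ and agrees with $A$ on pairs of vertices outside $U_1$. If $v\notin U_1$ has $d$ neighbors in $U_1$, then
\begin{equation}\label{eq-row}
\sum_{u\in U_1}E_{vu}^2=d-d^2/n_1\ge\eta d/2 .
\end{equation}
Consequently
\begin{equation}\label{eq-E}
\|E\|^2=\beta_0-2\|B_0\one_1\|^2/n_1\ge\eta\beta_0/2 .
\end{equation}

\begin{claim}\label{Cl-level1}
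$2\rho m-\la_1^2\ge(1-5\eta)q_1+(1-o(1))\|E\|^2$.
\end{claim}
\begin{proof}
We have $2m=\rho n_1^2-q_1+\beta_0$. If $\beta_0/n_1^2$ is bounded away from $0$, then $q_1=o(\beta_0)$, and Claim \ref{Cl-first} gives $2\rho m-\la_1^2=(1+o(1))\beta_0$. This suffices, as $\beta_0\ge\|E\|^2$.

So assume $\beta_0=o(n_1^2)$. Then $R=B_0-Q_1$ has norm $o(n_1)$. Apply Proposition \ref{Prop-block} with $X=\rho J_1$ and $\Pi=\Pi_1$. The vectors $h_1$ and $B_0\one_1$ have disjoint supports, so
\[
\la_1^2\le\rho^2n_1^2-2\rho q_1+(2+o(1))\frac{\|h_1\|^2+\|B_0\one_1\|^2}{n_1}.
\]
The claim now follows from Claim \ref{Cl-h} and (\ref{eq-E}).
\end{proof}

\begin{claim}\label{Cl-second}
There is a cluster $U_2$ such that $\la_2=(1+o(1))n_2$, $s=o(n_2)$, and $q_1,q_2,\beta$ are all $o(n_2^2)$.
\end{claim}
\begin{proof}
Let $M=E-H_1$. The quadratic forms of $A$ and $M$ agree on $\one_1^\perp$. By interlacing,
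\begin{equation}\label{eq-inter}
\la_{i+1}\le\la_i(M)\le\la_i(E-N_1).
\end{equation}
The principal submatrix of $M$ on $U_1$ is $-H_1$. Hence the positive eigenvalues of $M$ dominate those of $-H_1$, and $s^-(M)\ge s^-(-H_1)$. The latter gives
\[
s^+(M)-s^+(-H_1)\le\|M\|^2-\|H_1\|^2=\|E\|^2 .
\]
By Lemma \ref{Le-norm}(c) and Theorem \ref{Thm-H},
\[
\mu^2\le\varphi(M)\le\varphi(-H_1)+\|E\|^2\le(1-10\eta)q_1+\|E\|^2 .
\]
Combine this with Claim \ref{Cl-level1}, (\ref{eq-counter}), (\ref{eq-E}) and $\delta(G)\le\delta(U_1,\emptyset)=q_1+\beta_0$. We get
\[
5\eta q_1-o(\|E\|^2)\le\Delta<\frac{q_1+2\|E\|^2/\eta}{k}.
\]
Thus $E\ne0$ for large $k$, and both $q_1$ and $\Delta$ are $o(\|E\|^2)$. In particular $\|N_1\|=o(\|E\|)$.

Claim \ref{Cl-level1} now gives $\mu\ge(1-o(1))\|E\|$, while (\ref{eq-inter}) gives $\|y\|_2\le(1+o(1))\|E\|$. By Lemma \ref{Le-norm}(b), $\la_2=(1+o(1))\|E\|$. Using (\ref{eq-inter}) again, $\la_1(E)=(1-o(1))\|E\|$. So $\|E-ww^T\|=o(\|E\|)$ for some vector $w$.

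Since $E$ vanishes on $U_1\times U_1$, the restriction of $w$ to $U_1$ has norm $o(\|w\|)$, and we may replace it by zero. Then (\ref{eq-row}) shows that $o(\|E\|^2)$ edges leave $U_1$. Also, the rank one case of Proposition \ref{Prop-cliques} applies to $G-U_1$. It yields a set $V_0$ disjoint from $U_1$ such that
\[
\|B_0-J_{V_0}\|=o(|V_0|),\qquad |V_0|=(1+o(1))\|E\| .
\]
Every edge meeting $V_0$ is recorded in $B_0$. Hence the cluster $U_2$ of $V_0$ is defined. It differs from $V_0$ in $o(|V_0|)$ vertices, so it has all the stated properties.
\end{proof}

Since $\la_2\le\la_1$, we have $n_2\le(1+o(1))n_1$. If $n_2>n_1$, we exchange the names of the two clusters; the conclusions of Claim \ref{Cl-second} remain valid. So assume $\gamma\le1$, and put $\delta=\delta(U_1,U_2)=o(n_2^2)$. Below, $o(\delta)$ denotes a quantity bounded in absolute value by $\varepsilon_k\delta$ with $\varepsilon_k\to0$. The case $\delta=0$ is thus included.

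\begin{claim}\label{Cl-B}
$2\|B\one_1\|^2/n_1+2\|B\one_2\|^2/n_2\le(1-\eta^2/4+o(1))\beta$.
\end{claim}
\begin{proof}
Put $f_i(v)=(B\one_i)_v/n_i$. Then $0\le f_i(v)\le1-\eta/2$ and $\sum_vf_i(v)\le\beta/n_i$. An edge $e$ of $B$ has at most one end in $U_i$. If it has one, let $a_i(e)$ be the value of $f_i$ at its other end; otherwise let $a_i(e)=0$. Then $\|B\one_i\|^2/n_i=\sum_ea_i(e)$.

If $a_1(e)a_2(e)\ne0$, then $e$ joins $U_1\setminus U_2$ to $U_2\setminus U_1$, or joins $S$ to a vertex outside $U_1\cup U_2$. Hence
\[
\sum_ea_1(e)a_2(e)\le\frac{\beta^2}{n_1n_2}+\frac{s\beta}{n_2}=o(\beta).
\]
Now sum $a_1+a_2=1-(1-a_1)(1-a_2)+a_1a_2\le1-\eta^2/4+a_1a_2$ over the $\beta/2$ edges of $B$.
\end{proof}

\begin{claim}\label{Cl-level2}
$2\rho m-\la_1^2-\la_2^2\ge(\eta^2/4-o(1))\delta$.
\end{claim}
\begin{proof}
The norm of $Q_1$ may be much larger than $n_2$. We therefore remove a positive semidefinite piece of $Q_1$ before applying Proposition \ref{Prop-block}. Put
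\[
P=(I-\Pi_1)(H_1-N_1)(I-\Pi_1)\succeq0,\qquad L=Q_1-P .
\]
Both matrices are supported on $U_1\times U_1$, and $L\one_1=h_1$. With $Z=Q_1-N_1$ we have $P=(I-\Pi_1)Z(I-\Pi_1)$, and so
\[
L=N_1+\Pi_1Z+Z\Pi_1-\Pi_1Z\Pi_1 .
\]
By Claim \ref{Cl-h}, $\|Z\Pi_1\|=O(\sqrt{q_1})$, whence $\|L\|=O(\sqrt{q_1})$. As $N_1$ is nonnegative and $s^3/n_1=o(\gamma s^2)$,
\begin{equation}\label{eq-L}
-\one_S^TL\one_S\le3\|Z\Pi_1\|\,\|\one_S\|\,\|\Pi_1\one_S\|=O\big(\sqrt{q_1s^3/n_1}\big)=o(\delta).
\end{equation}

Let $\theta=\gamma/4$ and $M=A+(1-\theta)P\succeq A$. By (\ref{eq-A}), $M=X+R$, where
\[
X=\rho(J_1+J_2),\qquad R=B-\theta Q_1-(1-\theta)L-Q_2-A_S .
\]
We have $R\preceq B-L-Q_2-A_S$, a matrix of norm $o(n_2)$, whereas $\la_2(M)\ge\la_2=(1+o(1))n_2$. Let $\Pi$ be the projection onto the span of $\one_1$ and $\one_2$. Proposition \ref{Prop-block} gives
\[
\la_1^2+\la_2^2\le\rho^2(n_1^2+n_2^2+2s^2)+2\rho\big(\one_1^TR\one_1+\one_2^TR\one_2\big)+(2+o(1))\|R\Pi\|^2 .
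\]
Note that $\one_i^TB\one_i=0$ and $\one_S^TQ_i\one_S=\rho s^2-\sigma$. Together with (\ref{eq-L}), this gives
\[
\one_1^TR\one_1=-q_1-\rho s^2,\qquad \one_2^TR\one_2\le-q_2-\theta\rho s^2-(1-\theta)\sigma+o(\delta).
\]
Since $2m=\rho(n_1^2+n_2^2)-q_1-q_2-\sigma+\beta$, we obtain
\begin{equation}\label{eq-two}
2\rho m-\la_1^2-\la_2^2\ge q_1+q_2+\beta+(1-2\theta)\sigma+2\theta s^2-(2+o(1))\|R\Pi\|^2-o(\delta).
\end{equation}

It remains to estimate $\|R\Pi\|$. The unit vectors $\one_i/\sqrt{n_i}$ have inner product $o(1)$, so
\[
\|R\Pi\|^2\le(1+o(1))\big(\|R\one_1\|^2/n_1+\|R\one_2\|^2/n_2\big).
\]
Here
\begin{align*}
R\one_1&=(B\one_1-h_1)-Q_2\one_S-A_S\one_S,\\
R\one_2&=(B\one_2-h_2)-\theta Q_1\one_S-(1-\theta)L\one_S-A_S\one_S .
\end{align*}
We show that every term after $B\one_i-h_i$ has squared norm $o(n_i\delta)$. This is clear for $\|A_S\one_S\|^2\le\sigma s$ and $\|L\one_S\|^2=O(q_1s)$. The matrix $P_i=H_i-N_i$ is positive semidefinite, has entries at most $1$, and has norm $o(n_i)$. Thus $\|P_i\one_S\|^2\le\|P_i\|\,\one_S^TP_i\one_S=o(n_is^2)$. From $Q_i=P_i+N_i-J_i/r$ we get
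\[
\|Q_i\one_S\|^2=o(n_is^2)+O(q_is).
\]
Therefore $\|Q_2\one_S\|^2/n_1$ and $\theta^2\|Q_1\one_S\|^2/n_2$ are both $o(\gamma s^2+q_1+q_2)$, as required.

The vectors $B\one_i$ and $h_i$ have disjoint supports. Claims \ref{Cl-h} and \ref{Cl-B} now give
\[
2\|R\Pi\|^2\le4\eta(q_1+q_2)+(1-\eta^2/4)\beta+o(\delta).
\]
Substitute this into (\ref{eq-two}), and use $1-2\theta\ge\frac12$ and $2\theta=\gamma/2$.
\end{proof}

Finally, Lemma \ref{Le-tail} gives $\sum_{i\ge3}(\la_i)_+^2\le6\delta=o(\la_2^2)$. Since $p>2$ and $(1+t)^{2/p}\le1+t$ for $t\ge0$,
\[
\mu^2\le\la_2^2+\la_2^{2-p}\sum_{i\ge3}(\la_i)_+^p\le\la_2^2+\la_2^{2-p}(6\delta)^{p/2}=\la_2^2+o(\delta).
\]
By Claim \ref{Cl-level2}, $\Delta\ge\eta^2\delta/5\ge\eta^2\delta(G)/5$ for large $k$. This contradicts (\ref{eq-counter}). \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{Cor}.}
Graphs of order $2$ with $\la_2\ge0$ have no edges, so assume that the order is at least $3$. The power mean inequality gives $\mu^2\ge(k-1)^{-1/6}(\la_2^2+\cdots+\la_k^2)$, and (I) follows from Theorems \ref{Thm-main} and \ref{Thm-triangle}. Part (II) follows from Theorem \ref{Thm-main} and Lemma \ref{Le-tail}. \hfill$\Box$

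\section{Concluding remarks}
Our results fall short of a complete answer in the following respects.

\begin{itemize}
\item The values $3\le r<r_0$ are not covered, and the proof gives no numerical value of $r_0$. Section 3 is valid for every $r$. We need $r$ to be large only in Section 4, where a near-extremal graph is compared with a union of cliques.

\begin{conj}
For every $r\ge2$, each $K_{r+1}$-free graph satisfies $\la_1^2+\mu^2\le\frac{r-1}{r}\cdot2m$.
\end{conj}

\item We do not claim that $12/5$ is the least possible exponent. For $r=2$ it cannot be lowered to $2.1$: the positive eigenvalues of $C_7$ are $2$, $2\cos\frac{2\pi}7$, $2\cos\frac{2\pi}7$, and $4+2^{2/2.1}\cdot4\cos^2\frac{2\pi}7>7$.

\begin{prob}
For each $r$, find the least exponent that can replace $12/5$ in the inequality $\la_1^2+\mu^2\le2\rho m$.
\end{prob}

\item When $\la_3\ge0$ and $r\ge r_0$, Corollary \ref{Cor} gives $\la_1^2+0.89(\la_2^2+\la_3^2)\le2\rho m$. We were unable to raise the coefficient $0.89$ to $1$. For $r\ge3$, that inequality is the three-eigenvalue part of the proposal in \cite{ELW}.
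\end{itemize}

\section{Appendix}
\noindent{\bf Proof of Proposition \ref{Prop-block}.}
With respect to the range and kernel of $\Pi$, write
\[
M=\begin{pmatrix}M_0&C\\C^T&M_1\end{pmatrix},\qquad
M'=\begin{pmatrix}M_0&\sqrt\kappa\,C\\\sqrt\kappa\,C^T&0\end{pmatrix}.
\]
Then $M_1\preceq tI$. Let $\la\ge\la_j(M)$. Since $M_1-\la I$ is negative definite, the number of eigenvalues of $M$ that are at least $\la$ equals the number of nonnegative eigenvalues of the Schur complement
\[
M_0-\la I+C(\la I-M_1)^{-1}C^T\preceq M_0-\la I+\frac\kappa\la CC^T .
\]
The right side is the corresponding Schur complement for $M'$. Hence $0<\la_i(M)\le\la_i(M')$ for $i\le j$, and
\[
\sum_{i\le j}\la_i(M)^2\le\|M'\|^2=\|X\|^2+2\langle X,R\rangle+\|\Pi R\Pi\|^2+2\kappa\|(I-\Pi)R\Pi\|^2 .
\]
As $\kappa\ge1$, the last two terms have sum at most $2\kappa\|R\Pi\|^2$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{Prop-cliques}.}
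Write $X_{uv}=z_u\cdot z_v$ with $z_u\in\mathbb R^2$, and put $\tau=\tr X$. Then $\|X\|\le\tau\le\sqrt2\|X\|$. Fix $0<\varepsilon<1$. If $|X_{uv}-1|\ge\varepsilon$, then $|X_{uv}|\le\frac2\varepsilon|X_{uv}-A_{uv}|$, because $A_{uv}\in\{0,1\}$. Hence
\begin{equation}\label{eq-eps}
\sum_{u,v:\ |X_{uv}-1|\ge\varepsilon}X_{uv}^2=o(\tau^2).
\end{equation}

Define a probability measure on the compact space $[0,\infty]\times\mathbb S^1$ by placing mass $\|z_u\|^2/\tau$ at $(\|z_u\|,z_u/\|z_u\|)$ for each $z_u\ne0$. Along a subsequence these measures converge weakly to a measure $\pi$. Each neighborhood of a point of the support of $\pi$ eventually has mass bounded away from $0$. Note that $X_{uv}^2/\tau^2$ is the product of the masses of $u$ and $v$ and the squared cosine of the angle between $z_u$ and $z_v$.

Let $(\ell,e)$ be in the support. If $\ell\ne1$, then for $u,v$ in a small neighborhood of this point the cosine is close to $1$ and $X_{uv}$ is bounded away from $1$. This contradicts (\ref{eq-eps}), so $\ell=1$. The same argument for neighborhoods of two support points $(1,e)$ and $(1,e')$ shows that $e\cdot e'\in\{0,1\}$. Thus the support consists of one point $(1,e_1)$, or of two points $(1,e_1),(1,e_2)$ with $e_1\perp e_2$. If the matrices $X$ have rank $1$, the vectors $z_u$ are collinear and only the first case occurs.

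Let $V_i=\{u:\|z_u-e_i\|\le\varepsilon'\}$, where $\varepsilon'\to0$ so slowly that the remaining vertices have total mass $o(1)$; in the first case put $V_2=\emptyset$. Put $z'_u=e_i$ for $u\in V_i$, and $z'_u=0$ otherwise. Then $\sum_u\|z_u-z'_u\|^2=o(\tau)$. The Gram matrix of the vectors $z'_u$ is $J_{V_1}+J_{V_2}$, so $\|X-J_{V_1}-J_{V_2}\|=o(\tau)=o(\|A\|)$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BN} B. Bollob\'as and V. Nikiforov, Cliques and the spectral radius, \emph{J. Combin. Theory Ser. B} 97 (2007), 859--865.
\bibitem{CLSTZ} Coutinho, Liu, Spier, Tang and Zhang, preprint proving the Bollob\'as--Nikiforov conjecture, 2026; the results are stated in \cite{ZY}.
\bibitem{CSZ} G. Coutinho, T. J. Spier and S. Zhang, Conic programming to understand sums of squares of eigenvalues of graphs, arXiv:2411.08184.
\bibitem{ELW} C. Elphick, W. Linz and P. Wocjan, Two conjectured strengthenings of Tur\'an's theorem, arXiv:2101.05229.
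\bibitem{Faj} S. Fajtlowicz, On the size of independent sets in graphs, \emph{Congr. Numer.} 21 (1978), 269--274.
\bibitem{KP} H. Kumar and S. Pragada, Bollob\'as--Nikiforov conjecture for graphs with not so many triangles, arXiv:2407.19341.
\bibitem{LNW} H. Lin, B. Ning and B. Wu, Eigenvalues and triangles in graphs, \emph{Combin. Probab. Comput.} 30 (2021), 258--270; arXiv:1910.12474.
\bibitem{LTZ} Y. Liu, Q. Tang and S. Zhang, A positive square-energy strengthening of Tur\'an's theorem, arXiv:2607.18044.
\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.
\bibitem{N02} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, \emph{Combin. Probab. Comput.} 11 (2002), 179--189.
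\bibitem{Nosal} E. Nosal, \emph{Eigenvalues of Graphs}, thesis, University of Calgary, 1970.
\bibitem{Shaik} Shaik, preprint on the edge-localized Bollob\'as--Nikiforov inequality, 2026; the result is stated in \cite{ZY}.
\bibitem{ZY} C. Zhang and X. Yuan, A characterization of equality in the edge-localized Bollob\'as--Nikiforov inequality, arXiv:2610.36912.
\bibitem{Zhang} S. Zhang, On the first two eigenvalues of regular graphs, \emph{Linear Algebra Appl.} 686 (2024), 102--110.
\end{thebibliography}
\end{document}
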